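\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\zero}{\overline{0}}

\begin{document}
\title[Infraconsonance and the Isbell topology]{Why does infraconsonance make the Isbell topology a group topology?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Dolecki and Mynard that a completely regular space $X$ is infraconsonant exactly when the addition of $C(X,\R)$, with the Isbell topology, is continuous at the zero function. Their criterion for the continuity of translations is obtained by a change of variables. One more short argument yields the theorem of Dolecki, Jordan and Mynard that infraconsonance makes the Isbell topology a group topology. No separation lemma and no splitting of compact families is needed. As a by-product, the spaces for which this topology is a group topology are characterized without any separation axiom.
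\end{abstract}

\section{Introduction}

The topology $\kappa$ that Isbell \cite{Isbell} put on the set $C(X,Y)$ of continuous maps is modelled on the compact-open topology, with \emph{compact families} of open sets in the role of compact sets. The two topologies agree if $X$ is \emph{consonant} \cite{DGL}, and then $C_\kappa(X,\R)$ is a topological vector space. Dolecki and Mynard \cite{DM} found that in general it is not even a topological group. They examined the two possible obstructions:
\begin{enumerate}
\item the addition may be discontinuous at the zero function $\zero$;
\item translations may be discontinuous.
\end{enumerate}
Their main theorem says that the first obstruction is absent if $X$ is \emph{infraconsonant}, for maps into any abelian topological group, and that the converse holds for real-valued maps on a completely regular space. They also proved that the second is absent exactly when the Isbell topology equals the \emph{fine Isbell topology} of Jordan \cite{Jordan}, as it does on \emph{prime} spaces. Later Dolecki, Jordan and Mynard \cite[Corollary 4.6]{DJM} showed that, for completely regular $X$, infraconsonance removes both obstructions.

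In this note all these statements are proved from the definitions. The simplifications are as follows.\footnote{Results of \cite{DM} and \cite{DJM} are numbered as in the arXiv versions. We do not revisit the counterexamples of \cite{DM}, nor the results of \cite{DJM} on topologies coarser than $\kappa$.}

The converse in the main theorem is proved in \cite[Theorem 3.1]{DM}, and again in \cite[Theorem 3.1]{DJM}, by contraposition, using grills and a lemma that separates a closed set from a compact family by a continuous function. We keep the idea of testing the addition on two non-negative functions, but the functions need not be constructed: for a cozero set $\{u>0\}$ one can take $e^{-nu}$. The original proof was not long, and the gain here is that the lemma disappears and the remaining computation is valid in every space.

The saving is larger for translations. In \cite[Theorem 4.1]{DM}, the translation invariance of the fine Isbell topology comes from two comparisons of neighborhood filters at an arbitrary function. Here it comes from the fact that $(x,y)\mapsto(x,g(x)+y)$ is a homeomorphism. The prime case then takes a few lines, with no assumption on the range; in \cite[Proposition 4.6]{DM} the range is a consonant abelian group.

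Finally, \cite{DJM} reaches the group theorem by showing that self-joinable, hereditary, sectionable collections on a regular space are self-splittable, and that self-splittability makes translations continuous. Proposition \ref{prop:infra} replaces both steps. It uses the regularity of the range instead of that of $X$, so that Theorem \ref{th:group} holds for arbitrary spaces. We have not seen that extension elsewhere.

\section{Generalities}

We write $\cO_X$ for the set of open subsets of $X$, $f^-(U)$ for a preimage, and $I_r:=(-r,r)$. Groups are written additively but need not be abelian. No separation axiom is tacitly assumed. A space is \emph{regular} if each point has a base of closed neighborhoods; topological groups are regular. A \emph{cozero set} is a set $\{u>0\}$ with $u\ge0$ continuous. Cozero sets are stable under finite unions and intersections, and include the preimages of open sets under continuous real functions. In a \emph{completely regular} space they form a base.

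A non-empty family $\cA\subseteq\cO_X$ is \emph{compact} if it contains the open supersets of its members, and every open cover of a member of $\cA$ has a finite subfamily whose union is in $\cA$. In particular $X\in\cA$, and \emph{every directed open cover of a member of $\cA$ contains a member of $\cA$}. The set $\kappa(X)$ of compact families is stable under finite intersections. The space $X$ is \emph{infraconsonant} if for each $\cA\in\kappa(X)$ there is $\cB\in\kappa(X)$ such that
\begin{equation}\label{eq:infra}
B\cap C\in\cA\quad\text{for all }B,C\in\cB .
\end{equation}

The \emph{Isbell topology} on $C(X,Y)$ is generated by the sets
\[
[\cA,U]:=\{f: f^-(U)\in\cA\},\qquad \cA\in\kappa(X),\ U\in\cO_Y .
\]
If $Y$ is a topological group, those with $0\in U$ form a neighborhood base at $\zero$. Indeed, $[\cA\cap\cB,U\cap V]\subseteq[\cA,U]\cap[\cB,V]$; and if $\zero\in[\cA,U]$ with $0\notin U$, then $\varnothing\in\cA$, so $[\cA,U]$ is the whole space.

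\section{Addition at the zero function}

\begin{theorem}[{\cite[Theorem 3.1]{DM}}]\label{th:zero}
If $X$ is infraconsonant and $G$ is a topological group, then the addition of $C_\kappa(X,G)$ is jointly continuous at $\zero$. Conversely, if $X$ is completely regular and the addition of $C_\kappa(X,\R)$ is jointly continuous at $\zero$, then $X$ is infraconsonant.
\end{theorem}

\begin{proof}
The first part is as in \cite{DM}. Given a basic neighborhood $[\cA,U]$ of $\zero$, take $\cB$ as in \eqref{eq:infra} and an open $W\ni0$ with $W+W\subseteq U$. If $f,g\in[\cB,W]$, then $(f+g)^-(U)\supseteq f^-(W)\cap g^-(W)\in\cA$.

Conversely, given $\cA$, take $\cB$ and $\varepsilon>0$ with $[\cB,I_\varepsilon]+[\cB,I_\varepsilon]\subseteq[\cA,I_1]$, and let $B,C\in\cB$. Each open set is the directed union of its cozero subsets, so after shrinking $B$ and $C$ within $\cB$ we may assume that $B=\{u>0\}$ and $C=\{v>0\}$, with $u,v\geq0$ continuous. The sets $\{e^{-nu}<\varepsilon\}$ increase with $n$ and cover $B$. Hence $e^{-nu}\in[\cB,I_\varepsilon]$ for large $n$, and likewise $e^{-nv}\in[\cB,I_\varepsilon]$. For such $n$,
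\[
B\cap C\supseteq\{e^{-nu}+e^{-nv}<1\}\in\cA .\qedhere
\]
\end{proof}

Call $X$ \emph{functionally infraconsonant} if it satisfies the definition of infraconsonance with \eqref{eq:infra} required only for cozero sets $B,C$. For completely regular spaces the two notions agree, by the shrinking step above.\footnote{That compact families on such spaces have bases of cozero sets is \cite[Corollary 2.6]{DM}, derived there from the separation lemma. That $C_\kappa(X,\R)$ involves only the cozero members of compact families is noted in \cite[Section 2]{DMlocal}.} This step was the only use of complete regularity, and for $G=\R$ the first part of the proof intersects only cozero sets. So we have also proved:

\begin{corollary}\label{cor:zero}
For an arbitrary space $X$, the addition of $C_\kappa(X,\R)$ is jointly continuous at $\zero$ if and only if $X$ is functionally infraconsonant.
\end{corollary}

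\section{Continuity of translations}

The \emph{fine Isbell topology} $\overline\kappa$ on $C(X,Y)$ is generated by sets $\langle\cA,M\rangle$, where $\cA\in\kappa(X)$ and $M$ is open in $X\times Y$. A map $f$ is in $\langle\cA,M\rangle$ if the graph of its restriction to some $A\in\cA$ is \emph{buried} in $M$, that is, each point of this graph lies in an open box included in $M$.\footnote{The formulation in \cite{DM} asks for a box around the section of the graph at every $x\in X$. For $x\notin A$ the section is empty, and $X\times\varnothing$ will do.} As $M$ is open, this says only that the graph is included in $M$. So, with $\hat f(x):=(x,f(x))$,
\begin{equation}\label{eq:graph}
\langle\cA,M\rangle=\{f:\hat f^{-}(M)\in\cA\}.
\end{equation}
In particular $\langle\cA,X\times U\rangle=[\cA,U]$, so $\overline\kappa$ is finer than $\kappa$.\footnote{Formula \eqref{eq:graph} makes $\overline\kappa$ a relative of Naimpally's graph topology \cite{Naimpally}. We claim no priority for it: we know \cite{Jordan} only through \cite{DM} and \cite{DJM}.}

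To produce Isbell open sets we use one observation, which merges the restriction and the section of a compact family (\cite[Lemmas 2.8 and 2.9]{DM}, \cite{Dolecki}).

\begin{lemma}\label{lem:open}
If $W\in\cA\in\kappa(X)$ and $V\in\cO_X$, then $\{O\in\cO_X:(O\cup V)\cap W\in\cA\}$ is compact. Hence $\{g:(g^-(P)\cup V)\cap W\in\cA\}$ is Isbell open for every $P\in\cO_Y$.
\end{lemma}

\begin{proof}
The family contains $X$ and the open supersets of its members. If open sets $O_i$ cover one of its members, then $V\cap W$ and the sets $O_i\cap W$ cover a member of $\cA$, so finitely many of them have their union in $\cA$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{DM}}]\label{th:fine}
Let $G$ be a topological group. Translations are continuous in $C_{\overline\kappa}(X,G)$, and $\kappa$ and $\overline\kappa$ have the same neighborhoods of $\zero$.
\end{theorem}

\begin{proof}
For $g\in C(X,G)$, the map $\tau(x,y):=(x,g(x)+y)$ is a homeomorphism of $X\times G$, and $\widehat{g+f}=\tau\circ\hat f$. By \eqref{eq:graph}, the preimage of $\langle\cA,M\rangle$ under $f\mapsto g+f$ is $\langle\cA,\tau^-(M)\rangle$. Right translations are treated alike.

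At $\zero$ we argue as in \cite{DM}. Let $\zero\in\langle\cA,M\rangle$. The open sets $W$ such that $W\times P\subseteq M$ for some open $P\ni0$ form a directed cover of $\{x:(x,0)\in M\}\in\cA$, so one of them is in $\cA$. For this $W$ and its $P$, the Isbell open set $\{g:g^-(P)\cap W\in\cA\}$ contains $\zero$ and is included in $\langle\cA,M\rangle$.
\end{proof}

Two translation invariant topologies that agree at one point are equal. Therefore:

\begin{corollary}[{\cite[Corollary 4.2]{DM}}]\label{cor:trans}
Translations are continuous in $C_\kappa(X,G)$ if and only if $\kappa=\overline\kappa$ on $C(X,G)$.
\end{corollary}

We give two cases of equality. In each proof we fix $f\in\langle\cA,M\rangle$ and exhibit an Isbell open set $N$ with $f\in N\subseteq\langle\cA,M\rangle$. The first case goes back to \cite[Theorem 18]{Jordan} and contains \cite[Proposition 4.6]{DM}. Recall that a space is \emph{prime} if all its points, with at most one exception, are isolated.

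\begin{proposition}\label{prop:prime}
If $X$ is prime, then $\kappa=\overline\kappa$ on $C(X,Y)$ for every space $Y$.
\end{proposition}

\begin{proof}
If $\hat f^-(M)$ contains a non-isolated point, choose an open neighborhood $V$ of it and an open $P\supseteq f(V)$ with $V\times P\subseteq M$. Otherwise let $V=P=\varnothing$. By compactness, $V\cup F\in\cA$ for some finite set $F\subseteq\hat f^-(M)$ of isolated points. Put
\[
N:=\{g:\hat g(F)\subseteq M\ \text{ and }\ (g^-(P)\cup F)\cap(V\cup F)\in\cA\}.
\]
This set contains $f$. It is Isbell open by Lemma \ref{lem:open} and because evaluations are continuous (the open neighborhoods of a point form a compact family). If $g\in N$, then $\hat g^-(M)\supseteq(g^-(P)\cap V)\cup F\in\cA$.
\end{proof}

The second case adapts the use of closed sets in the proof of \cite[Theorem 4.3]{DJM}, but takes them in the range.

\begin{proposition}\label{prop:infra}
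If $X$ is infraconsonant and $Y$ is regular, then $\kappa=\overline\kappa$ on $C(X,Y)$. For $Y=\R$, functional infraconsonance suffices.
\end{proposition}

\begin{proof}
By the regularity of $Y$, each point of $\hat f^-(M)$ has an open neighborhood $V$ such that $f(V)\subseteq F\subseteq P$ and $V\times P\subseteq M$, for some closed $F$ and open $P$ in $Y$. By compactness there are finitely many such triples $(V_i,F_i,P_i)$, $1\le i\le n$, with $W:=\bigcup_iV_i\in\cA$. Starting from the compact family $\{O:O\cap W\in\cA\}$ and applying infraconsonance $n$ times, we get $\cB\in\kappa(X)$ such that
\begin{equation}\label{eq:n}
W\cap B_1\cap\dots\cap B_n\in\cA\quad\text{for all }B_1,\dots,B_n\in\cB .
\end{equation}
Put
\[
B_i(g):=g^-(P_i)\cup f^-(Y\setminus F_i),\qquad N:=\{g:B_i(g)\in\cB\text{ for all }i\}.
\]
Then $N$ is Isbell open by Lemma \ref{lem:open}, and $f\in N$ because $B_i(f)=X$. If $x\in V_i\cap B_i(g)$, then $f(x)\in F_i$, so $g(x)\in P_i$ and $\hat g(x)\in M$. Hence, for $g\in N$,
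\[
\hat g^-(M)\supseteq W\cap B_1(g)\cap\dots\cap B_n(g)\in\cA .
\]
If $Y=\R$, the $B_i(g)$ are cozero sets. Since finite intersections of cozero sets are cozero, functional infraconsonance gives \eqref{eq:n} for these sets.
\end{proof}

For completely regular $X$ and real-valued maps, the next result is due to Dolecki, Jordan and Mynard \cite[Corollary 4.6]{DJM}.

\begin{theorem}\label{th:group}
For an arbitrary topological space $X$ the following are equivalent:
\begin{enumerate}
\item $C_\kappa(X,\R)$ is a topological vector space;
\item $C_\kappa(X,\R)$ is a topological group;
\item the addition of $C_\kappa(X,\R)$ is jointly continuous at $\zero$;
\item $X$ is functionally infraconsonant.
\end{enumerate}
Moreover, if $X$ is infraconsonant, then $C_\kappa(X,G)$ is a topological group for every topological group $G$.
\end{theorem}

\begin{proof}
Clearly (1)$\Rightarrow$(2)$\Rightarrow$(3), and (3)$\Leftrightarrow$(4) is Corollary \ref{cor:zero}. Assume either (4) with $G=\R$, or that $X$ is infraconsonant with $G$ arbitrary. Translations are continuous by Proposition \ref{prop:infra} and Corollary \ref{cor:trans}. The addition is continuous at $\zero$ by Section 3, hence at every $(f,g)$, because
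\[
f'+g'=f+\bigl((-f+f')+(g'-g)\bigr)+g .
\]
Inversion is continuous because $-[\cA,U]=[\cA,-U]$. So $C_\kappa(X,G)$ is a topological group.

It remains to deduce (1) from (2). Write $r'f'-rf=r'(f'-f)+(r'-r)f$. Given $[\cA,I_\varepsilon]$, choose by compactness $n>|r|$ with $\{|f|<n\}\in\cA$. If $|r'|<n$, $|r'-r|<\varepsilon/n$ and $f'-f\in[\cA,I_{\varepsilon/n}]$, then both summands lie in $[\cA,I_\varepsilon]$. Thus both tend to $\zero$ as $(r',f')\to(r,f)$, and $r'f'\to rf$.
\end{proof}

\end{document}
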